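\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F_2}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PCSP}{\mathsf{PCSP}}
\newcommand{\PMC}{\mathsf{PMC}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\sgn}{sgn}
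\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dens}{dens}

\title{Influential coordinates make PCSPs\\ with few polymorphisms NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a promise constraint satisfaction problem (PCSP) over any finite domain is NP-hard if it has $2^{n^{O(1)}}$ polymorphisms of arity $n$ and each polymorphism has a coordinate of significant low-degree influence. Banakh and Michno obtained this for Boolean polynomial threshold polymorphisms, assuming the Rich 2-to-1 Conjecture. We remove the conjecture and replace the threshold structure by a bound on the number of polymorphisms. As an application, we obtain a P versus NP-hard dichotomy, over all finite domains, for PCSPs whose polymorphisms are determined by boundedly many polynomial inequalities of bounded degree and linear congruences of bounded modulus.
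\end{abstract}

\tableofcontents

\section{Introduction}

The complexity of a finite-domain constraint satisfaction problem is determined by its polymorphisms, and every such problem is tractable or $\NP$-hard \cite{Bul17,Zhu17}. A \emph{promise} constraint satisfaction problem $\PCSP(\A,\B)$ has a strong and a weak version of each constraint. The input is promised to satisfy the strong versions, and a solution has to satisfy only the weak ones. The set $\Pol(\A,\B)$ of polymorphisms still determines the complexity \cite{BBKO21}, but much less is known about how it does so.

A guiding principle is that a PCSP should be hard when every polymorphism singles out a few of its coordinates. The difficulty is that these coordinates can change when variables are identified. Most hardness conditions therefore require the choice of coordinates to survive identifications in some sense.

\subsection*{Coordinate influence}

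Fourier analysis suggests choosing the coordinates of large influence. Brakensiek, Guruswami and Sandeep \cite{BGS21} did this for monotone polymorphisms, and Banakh and Michno \cite{BM26} developed the idea into a general framework. Their main theorem \cite[Theorem 1.1]{BM26} concerns Boolean templates whose polymorphisms are all unate, or are all polynomial threshold functions (PTFs) of bounded degree. It says that such a PCSP is $\NP$-hard if, for some bias $p$ and some $\delta>0$, every polymorphism has a coordinate of $p$-biased influence at least $\delta$, \emph{provided that the Rich 2-to-1 Conjecture} \cite{BKM21} \emph{holds}. The conjecture is used because influence survives a random pairing of the coordinates, while particular pairings can destroy it.

\subsection*{Subclasses of PCSPs}

We study two classes that extend the Polynomial Threshold PCSPs of \cite{BM26}. In both, the domains $A$ and $B$ are arbitrary finite sets.

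\begin{enumerate}
\item A minion has \emph{polynomial growth} if, for some $K$, it has at most $2^{Kn^K}$ members of each arity $n$. This covers minions of bounded-degree PTFs, of bounded-degree polynomials over a finite ring, and of functions with circuits of a fixed polynomial size.

\item Let $k\ge1$ and let $G$ be a finite abelian group. A function $f\colon A^n\to B$ is \emph{$(k,G)$-threshold-periodic} if
\begin{equation}\label{eq:tp}
f(x)=F\Big(\sgn Q_1(x),\dots,\sgn Q_k(x),\ \sum_i L_i(x_i)\Big),
\end{equation}
where $F$ and $L_i\colon A\to G$ are arbitrary, $\sgn t=\one[t>0]$, and each real function $Q_j$ is a sum of terms depending on at most $k$ coordinates. All the tractable Boolean minions listed in \cite{BM26} consist of such functions: constants, parities, minima, maxima, thresholds, alternating thresholds, and their negations.
\end{enumerate}

\subsection*{Contributions}

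\paragraph{Hardness from counting.}
Write $\Inf_i^{\mu,d}[f]$ for the degree-$d$ influence of coordinate $i$ when the inputs are drawn independently from $\mu$ (see Section~\ref{sec:fourier}).

\begin{theorem}\label{thm:main}
Let $(\A,\B)$ be a finite PCSP template such that $\Pol(\A,\B)$ has polynomial growth. Suppose that there are $d\ge1$, $\delta>0$ and a finite set $\cP$ of distributions on $A$ such that
\[
\forall f\in\Pol(\A,\B):\quad \max_{\mu\in\cP}\ \max_i\ \Inf^{\mu,d}_i[f]\ge\delta .
\]
Then $\PCSP(\A,\B)$ is $\NP$-hard.
\end{theorem}

No conjecture is assumed. Nor do we assume that total influence is sublinear, which the framework of \cite{BM26} requires. For PTFs, ordinary and low-degree influences are close, so the polynomial threshold half of \cite[Theorem 1.1]{BM26} is a special case.

\begin{corollary}\label{cor:ptf}
Let $(\A,\B)$ be a Boolean template whose polymorphisms are PTFs of bounded degree, and let $p\in(0,1)$ and $\delta>0$. If every polymorphism has a coordinate of $p$-biased influence at least $\delta$, then $\PCSP(\A,\B)$ is $\NP$-hard.
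\end{corollary}

The proof does not show that influence is preserved under minors. We arrange the coordinates of $f$ in rows and identify variables in the same way within every row. A counting argument shows that all the resulting minors together have few influential coordinates, so many of these minors share one. For linear identifications over $\F$, this sharing is enough to pass the Grassmann agreement test, which we then compose with ordinary Label Cover. We isolate the property that is needed as the \emph{polynomial choice condition}.

\paragraph{A dichotomy over all finite domains.}
For threshold-periodic polymorphisms, the new hardness condition has a matching algorithm.

\begin{theorem}\label{thm:dich}
Let $(\A,\B)$ be a finite PCSP template whose polymorphisms are $(k,G)$-threshold-periodic for some fixed $k$ and $G$. Then the search version of $\PCSP(\A,\B)$ is solvable in polynomial time, or its decision version is $\NP$-hard.
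\end{theorem}

Theorem~\ref{thm:dichminion} describes the boundary between the two cases. Taking $A=B=\{0,1\}$, one polynomial and the trivial group answers the dichotomy part of \cite[Question 2]{BM26}. Both theorems are proved for arbitrary minions, which need not be the full polymorphism minion of a finite template.

\subsection*{Related work}

Besides \cite{BM26}, the closest results are the Boolean dichotomies of Banakh and Kozik \cite{BK24} for linear threshold polymorphisms and of Michno \cite{Mic25} for PTFs with non-negative coefficients. Recent preprints establish perfect completeness for $4$-to-$1$ and $2$-to-$1$ games \cite{FMW26,OAI26}. These statements do not provide the richness that \cite{BM26} needs.

Our reduction rests on the expansion theorem of Khot, Minzer and Safra \cite{KMS23}, in the matrix form of \cite{BKS19,EKL23}. Giving the provers advice and hiding a projection among many independent questions are techniques from \cite{KMS17,DKKMS18}. We use a second level of linear queries to force a decoded functional to be sparse. This is in the spirit of the low-rank decoding of \cite{KS17} and of the constructions in \cite{FMW26,OAI26}, though we use no result from these three papers. Our counting lemma is a variant of Chang's lemma \cite{Cha02} and of the level-$d$ inequality \cite{OD14}.

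The algorithm combines a singleton linear program with an affine relaxation, as do those of \cite{CZ23,Zhu25}. The term ``threshold-periodic'' comes from \cite{BG19}, where it names a narrower family.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects notation and the results we cite. Section~\ref{sec:choice} introduces the polynomial choice condition and derives Theorem~\ref{thm:main} from it. Section~\ref{sec:tp} proves the dichotomy, and Section~\ref{sec:concl} lists what remains open. The reduction from Label Cover is in Appendix~\ref{app:red}. Two lemmas about polynomials are proved in Appendix~\ref{app:poly}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Promise constraint satisfaction problems}

A \emph{template} is a pair of similar finite relational structures with $\A\to\B$. The decision version of $\PCSP(\A,\B)$ asks to distinguish inputs with $\mathbb I\to\A$ from inputs with $\mathbb I\not\to\B$. The search version asks for a homomorphism $\mathbb I\to\B$, given that $\mathbb I\to\A$. A \emph{polymorphism} is a homomorphism $\A^X\to\B$, where we allow any nonempty finite set $X$ of coordinates. For $\sigma\colon X\to Y$, the \emph{minor} $f^\sigma$ is $y\mapsto f(y\circ\sigma)$. A \emph{minion} is a nonempty set of functions closed under minors.

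An instance of $\PMC_n(\M)$ is a finite system of identities $g=f^\sigma$ between symbols of arity at most $n$, with disjoint sets of symbols on the two sides. The task is to distinguish systems satisfied by projections from systems not satisfiable in $\M$. We call $\M$ \emph{hard} if $\PMC_n(\M)$ is $\NP$-hard for some $n$. By \cite[Theorem 3.12]{BBKO21}, $\PCSP(\A,\B)$ is then $\NP$-hard whenever its polymorphisms of arity at most $n$ belong to $\M$.

A \emph{Label Cover} instance is a bipartite graph with a map $\pi_e\colon\Sigma\to\Sigma'$ on each edge. A labeling satisfies $e=(u,v)$ if $\pi_e$ sends the label of $u$ to the label of $v$.

\begin{theorem}[\cite{ALMSS98,Raz98}]\label{thm:lc}
For every $\eps>0$ there are alphabets $\Sigma,\Sigma'$ for which it is $\NP$-hard to distinguish satisfiable instances from those in which every labeling satisfies less than an $\eps$-fraction of the edges.
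\end{theorem}

\subsection{Fourier analysis on product spaces}\label{sec:fourier}

Equip $A^X$ with the product of copies of a distribution $\mu$. Throughout, $\alpha>0$ is a lower bound on the nonzero probabilities of the distributions under consideration. Every $g\colon A^X\to\mathbb C$ has an orthogonal decomposition $g=\sum_{S\subseteq X}g^{=S}$ \cite[Chapter 8]{OD14}. Put
\[
g^{\le d}=\sum_{|S|\le d}g^{=S},\qquad D_ig=\sum_{S\ni i}g^{=S},\qquad \wt_i(g)=\|D_ig\|_2^2=\tfrac12\E|g(x)-g(x')|^2,
\]
where $x'$ is obtained from $x$ by resampling coordinate $i$. For $f\colon A^X\to B$, define
\[
\Inf_i^{\mu}[f]=\Pr[f(x)\ne f(x')]=\sum_{c\in B}\wt_i(\one_{f=c}),\qquad
\Inf_i^{\mu,d}[f]=\sum_{c\in B}\wt_i\big((\one_{f=c})^{\le d}\big).
\]
On the $p$-biased cube, $\Inf^\mu_i$ is $2p(1-p)$ times the influence used in \cite{BM26}.

A \emph{polynomial of degree $k$} is a sum $Q$ of real functions that each depend on at most $k$ coordinates, and $\sgn Q$ is a \emph{PTF of degree $k$}. We have $\sum_i\wt_i(Q)\le k\|Q\|_2^2$. We call $Q$ \emph{$\tau$-regular} if $\wt_i(Q)\le\tau\|Q\|_2^2$ for all $i$. The norm here includes the constant term.

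\begin{fact}[Hypercontractivity {\cite[Theorem 10.21]{OD14}}]\label{fact:hyp}
If $Q$ has degree $k$ and $q\ge2$, then $\|Q\|_q\le(q/\alpha)^{k/2}\|Q\|_2$.
\end{fact}

The invariance principle \cite{MOO10} and the Carbery--Wright inequality \cite{CW01} together give the following standard bound.

\begin{fact}[Anti-concentration]\label{fact:anti}
For all $k,\alpha,\eps$ there are $\tau,\gamma>0$ such that every $\tau$-regular $Q$ of degree $k$ with $\|Q\|_2>0$ satisfies $\Pr[\,|Q|\le\gamma\|Q\|_2\,]\le\eps$.
\end{fact}

\begin{fact}\label{fact:ptf}
The PTFs of degree $k$ form a minion of polynomial growth. For every $\delta>0$ there is $d=d(k,\delta)$ such that $\Inf^{\mu,d}_i[f]\ge\Inf^\mu_i[f]-\delta$ for all such $f$ and all $\mu$ and $i$.
\end{fact}

\begin{proof}
The $n$-ary PTFs correspond to sign patterns of $|A|^n$ linear forms in dimension $O(n^k)$, so there are $2^{O(n^{k+1})}$ of them.

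On the uniform cube, flipping each bit with probability $\eps$ changes a degree-$k$ PTF with a probability that tends to $0$ with $\eps$, uniformly in the function \cite{HKM14,DRST14}. For independent $x,x'\in A^X$, the function $S\mapsto f(x_{X\setminus S},x'_S)$ is such a PTF. Hence the same bound holds for the probability that $f$ changes when each coordinate is resampled from $\mu$ with probability $\eps$. That probability equals $\sum_{c,S}(1-(1-\eps)^{|S|})\|\one_{f=c}^{=S}\|_2^2$. So the total weight above degree $1/\eps$ tends to $0$ uniformly.
\end{proof}

\section{Influence and the polynomial choice condition}\label{sec:choice}

\subsection{The hardness condition}

The following condition does not ask for any relation between the coordinates selected in a function and those selected in its proper minors.

\begin{definition}[Polynomial choice condition]
A minion $\M$ satisfies the \emph{polynomial choice condition} if there are an integer $k\ge1$, a function $C\colon\mathbb N\to\mathbb N$, and a nonempty set $\Sel(f)$ of coordinates for each $f\in\M$, such that:
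\begin{enumerate}
\item $\Sel(f^\sigma)=\sigma(\Sel(f))$ whenever $\sigma$ is a bijection;
\item if $f\in\M$ has coordinate set $Y\times T$, then for every finite set $T'$,
\begin{equation}\label{eq:choice}
\Big|\bigcup_{\sigma\colon T\to T'}\Sel\big(f^{\mathrm{id}\times\sigma}\big)\Big|\le C(|T'|)\cdot|T|^k .
\end{equation}
\end{enumerate}
\end{definition}

Taking $|T|=|T'|=1$ shows that $|\Sel(f)|\le C(1)$. The essential features of \eqref{eq:choice} are that the bound does not depend on $Y$ and that the exponent does not depend on $T'$.

\begin{theorem}\label{thm:choice}
Every minion satisfying the polynomial choice condition is hard.
\end{theorem}

We prove this in Appendix~\ref{app:red}.

\subsection{Minions of polynomial growth}

Let $\Sel_{\cP,d,\delta}(f)$ be the set of coordinates $i$ with $\Inf_i^{\mu,d}[f]\ge\delta$ for some $\mu\in\cP$.

\begin{lemma}[Counting Lemma]\label{lem:count}
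If $\M$ has polynomial growth and $\cP$ is finite, then $\Sel_{\cP,d,\delta}$ satisfies \eqref{eq:choice} for some $k$ and $C$.
\end{lemma}

\begin{proof}
It suffices to treat $\cP=\{\mu\}$. Let $K\ge2$ witness polynomial growth, and let $f\in\M$ have coordinate set $Y\times T$. Write $f_\sigma=f^{\mathrm{id}\times\sigma}$. All the functions $f_\sigma$ are defined on the same probability space $A^{Y\times T'}$.

For $z\in A^{Y\times T'}$ with rows $z_y\in A^{T'}$, let $\Psi(z)$ be the minor of $f$ given by $(y,t)\mapsto(z_y,t)\in A^{T'}\times T$. Evaluating $\Psi(z)$ at the input $(a,t)\mapsto a_{\sigma(t)}$ gives $f_\sigma(z)$. So every $f_\sigma$ is a function of $\Psi$. Since $\Psi(z)\in\M$, the map $\Psi$ takes at most $2^q$ values, where
\[
q=K\big(|A|^{|T'|}\,|T|\big)^K .
\]

Let $i_1,\dots,i_n$ be the distinct elements of the union in \eqref{eq:choice}. For each $a\in[n]$ there are $\sigma$ and $c\in B$ such that the indicator $g_a=\one_{f_\sigma=c}$ and the polynomial $p_a=D_{i_a}g_a^{\le d}$ satisfy
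\[
\delta/|B|\le\E[g_ap_a]=\|p_a\|_2^2\le1 .
\]
For a value $\psi$ of $\Psi$, let $g_a(\psi)\in\{0,1\}$ be the corresponding value of $g_a$, and put $P_\psi=\sum_ag_a(\psi)p_a$. A set $S$ of size at most $d$ occurs in the decomposition of at most $d$ of the $p_a$. By Cauchy--Schwarz, $\|P_\psi\|_2^2\le dn$. Fact~\ref{fact:hyp} now gives
\[
\frac{n\delta}{|B|}\le\E_z\big[P_{\Psi(z)}(z)\big]\le\Big(\sum_\psi\|P_\psi\|_q^q\Big)^{1/q}\le2\,(q/\alpha)^{d/2}\sqrt{dn}.
\]
Thus $n\le4d|B|^2\delta^{-2}(q/\alpha)^d$, which is \eqref{eq:choice} with $k=Kd$.
\end{proof}

\begin{theorem}\label{thm:mainminion}
Let $\M$ have polynomial growth and let $\cP$ be finite. If $\Sel_{\cP,d,\delta}(f)\neq\emptyset$ for all $f\in\M$, then $\M$ is hard.
\end{theorem}

\begin{proof}
The selection commutes with bijections, so Lemma~\ref{lem:count} and Theorem~\ref{thm:choice} apply.
\end{proof}

Theorem~\ref{thm:main} is the case $\M=\Pol(\A,\B)$. Corollary~\ref{cor:ptf} follows from it by Fact~\ref{fact:ptf}.

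\begin{example}
Consider the Boolean functions $x_i\oplus\one[\sum_ja_jx_j\not\equiv0\pmod3]$ with $\sum_ja_j\equiv0\pmod 3$. They form a minion of polynomial growth. If many $a_j$ are nonzero, the function agrees with $1-x_i$ on about two thirds of the cube. Otherwise it is a nonconstant function of boundedly many variables. So the minion is hard by Theorem~\ref{thm:mainminion}, although it has members of linear total influence.
\end{example}

\section{Threshold-periodic PCSPs}\label{sec:tp}

Fix $k$ and $G$, and put $\mathcal G=G^A$ and $b=|\mathcal G|$. The maps $L_i$ in \eqref{eq:tp} are elements of the group $\mathcal G$. In a long parity every coordinate is influential, but none is distinguished from the others. The next definition accounts for this.

\begin{definition}[Replaceable coordinates]
Fix a finite set $\cP$ of distributions on $A$ and $\delta>0$. A set $J$ of at most $b$ coordinates, possibly empty, \emph{imitates} a coordinate $i\notin J$ of $f$ if for all $\mu\in\cP$ and $a,a'\in\supp\mu$,
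\[
\Pr_{x\sim\mu^X}\big[f(x^{i\to a,\,J\to a'})\ne f(x^{i\to a',\,J\to a})\big]\le\delta .
\]
The coordinate $i$ is \emph{replaceable} if, for every set $Z$ of at most $1/\delta$ coordinates, it is imitated by some $J$ disjoint from $Z$. Otherwise it is \emph{irreplaceable}.
\end{definition}

Taking $J=\emptyset$ shows that coordinates of sufficiently small influence are replaceable.

\begin{theorem}\label{thm:dichminion}
Let $\M$ be a minion of $(k,G)$-threshold-periodic functions.
\begin{enumerate}
\item If, for some $\cP$ and $\delta$, every $f\in\M$ has an irreplaceable coordinate, then $\M$ is hard.
\item Otherwise, search $\PCSP(\A,\B)$ is solvable in polynomial time for every template with $\M\subseteq\Pol(\A,\B)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:dich} is the case $\M=\Pol(\A,\B)$.

\subsection{Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:dichminion}(1)]
We select the irreplaceable coordinates. This selection is nonempty and commutes with bijections, so only \eqref{eq:choice} needs proof.

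Fix a representation \eqref{eq:tp} of $f$, and define $\lambda\colon\{0,1\}^X\to\mathcal G$ by $\lambda(y)=\sum_iy_iL_i$. Functions of this form constitute a minion of polynomial growth. Every minor of $f$ has a representation in which $\sgn Q_1,\dots,\sgn Q_k$ and $\lambda$ are replaced by their corresponding minors. By Lemma~\ref{lem:count}, it therefore suffices to show that an irreplaceable coordinate has significant low-degree influence in one of these $k+1$ functions, with constants independent of $f$ and its representation.

Let $H$ be the set of coordinates whose influence in some $\sgn Q_j$, under some $\mu\in\cP$, is at least $\delta\alpha^{b+2}/(k(b+1))$. By Fact~\ref{fact:ptf}, these coordinates have significant low-degree influence. By Lemma~\ref{lem:count}, $|H|$ is at most a constant $h_0$.

Call $g\in\mathcal G$ \emph{frequent} if $L_i=g$ for at least $m_0=\lceil1/\delta\rceil+h_0+b+1$ coordinates $i$. Let $\mathcal H$ be the subgroup generated by the frequent elements. Each element of $\mathcal H$ is a sum of fewer than $b$ frequent elements.

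Suppose that $i\notin H$ and $L_i\in\mathcal H$. Given $Z$, we can choose $J$ disjoint from $Z\cup H\cup\{i\}$ with $|J|\le b$ and $\sum_{j\in J}L_j=L_i$. Exchanging the values on $i$ and $J$ does not change the sum in \eqref{eq:tp}. Perform the exchange one coordinate at a time. Each of the at most $b+1$ steps changes a given sign with probability at most $\alpha^{-b-2}$ times the influence of that coordinate. So $J$ imitates $i$, and $i$ is replaceable.

Suppose finally that $L_i\notin\mathcal H$. Some character $\chi$ of $\mathcal G$ is trivial on $\mathcal H$ and has $\chi(L_i)\ne1$. Then $\chi\circ\lambda$ depends on at most $bm_0$ coordinates. Under the uniform distribution, $\wt_i(\chi\circ\lambda)=|1-\chi(L_i)|^2/4\ge b^{-2}$. Since $\chi\circ\lambda=\sum_g\chi(g)\one_{\lambda=g}$, Cauchy--Schwarz shows that $i$ has degree-$bm_0$ influence at least $b^{-3}$ in $\lambda$.
\end{proof}

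\subsection{Tractability}

We need two lemmas, both proved in Appendix~\ref{app:poly}. The first is a simultaneous form of the regularity lemma for PTFs \cite{DSTW10,HKM14}.

\begin{lemma}\label{lem:reg}
For all $k,s,\alpha,\tau$ there is $d$ with the following property. Let $Q_1,\dots,Q_s$ be polynomials of degree $k$ on $A^X$, and let $\mu_1,\dots,\mu_s$ be distributions on $A$. There are $H\subseteq X$ with $|H|\le d$ and maps $\rho_D\colon H\to D$, one for each nonempty $D\subseteq A$, such that each $Q_j$, restricted by $\rho_{\supp\mu_j}$, is $\tau$-regular under $\mu_j$.
\end{lemma}

The second says that a suitable tilt of the input distribution nearly determines the signs of regular polynomials. Let $\Delta_m$ be the set of distributions on $[m]$.

\begin{lemma}[Tilting Lemma]\label{lem:tilt}
Fix $k$ and $\eps>0$. For each $j\in[s]$, fix distributions $\mu_j^1,\dots,\mu_j^m$ on a finite set $D_j$ that span $\R^{D_j}$, and let $\bar\mu_j$ be their average. There is $\tau>0$ such that the following holds for every $n$.

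Let $Q_j$ be a polynomial of degree $k$ on $D_j^n$ that is $\tau$-regular under $\bar\mu_j$, and let $\mathcal E_j\subseteq D_j^n$ have measure at most $\tau$ under $\bar\mu_j$. Then there is $h\in\Delta_m^n$ such that, for every $j$, if the $x_i$ are drawn independently from $\sum_th_i(t)\mu_j^t$, then
\[
\Pr\big[x\notin\mathcal E_j\ \text{ and }\ \sgn Q_j(x)=\sgn\E Q_j(x)\big]\ge1-\eps .
\]
\end{lemma}

\paragraph{The algorithm.}
Let the input have variable set $V$ and admit a homomorphism to $\A$. An \emph{LP solution} consists of a distribution $\mu_v$ on $A$ for each variable and a distribution $\mu_C$ on $R^{\A}$ for each constraint $C=R(v_1,v_2,\dots)$, such that the $p$-th marginal of $\mu_C$ is $\mu_{v_p}$.

\begin{enumerate}
\item Start with $D_v=A$ for all $v$. Repeatedly delete $a$ from $D_v$ if no LP solution has $\mu_v(a)=1$ and $\supp\mu_u\subseteq D_u$ for all $u$. At the end, let $R_C=R^{\A}\cap\prod_pD_{v_p}$.

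\item Find $m=|A|$ LP solutions $\mu^1,\dots,\mu^m$ supported on the sets $D_v$, such that $\mu_v^1,\dots,\mu_v^m$ span $\R^{D_v}$ for every $v$. Put $\xi_v=(\mu_v^1,\dots,\mu_v^m)$.

\item Find vectors $\zeta_v\in\mathbb Z_{|G|}^{D_v}$ and $\zeta_C\in\mathbb Z_{|G|}^{R_C}$, each with sum $1$, such that the $p$-th marginal of $\zeta_C$ is $\zeta_{v_p}$.

\item Try all assignments of the form
\begin{equation}\label{eq:round}
v\longmapsto F_{D_v}\big(\sgn P_{D_v,1}(\xi_v),\dots,\sgn P_{D_v,k}(\xi_v),\ \zeta_v\big),
\end{equation}
where the $P_{D,j}$ are real polynomials of degree at most $k$ and the $F_D$ are arbitrary functions into $B$. Output one that is a homomorphism to $\B$.
\end{enumerate}

A homomorphism to $\A$ survives Step 1. So the sets $D_v$ are nonempty and the linear system in Step 3 is solvable. Moreover, $R_C$ projects onto each $D_{v_p}$.

For Step 2, let $\sigma_1,\dots,\sigma_n$ be the LP solutions witnessing that nothing more can be deleted. Their marginals at $v$ span $\R^{D_v}$. Hence the marginal at $v$ of $\sum_lz^l\sigma_l/\sum_lz^l$ lies in a given proper subspace for at most $n$ positive values of $z$. Some integer $z\le n|V|+1$ therefore enlarges the span at every variable where it is still proper, and $m$ rounds suffice.

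In Step 4, the polynomials range over a space of fixed dimension. They have polynomially many sign patterns on the points $\xi_v$, and these can be listed by adding one point at a time and solving linear programs. There are boundedly many choices of the $F_D$. So the algorithm runs in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:dichminion}(2)]
We show that some assignment \eqref{eq:round} is a homomorphism. The constants in this proof may depend on the instance.

\emph{Choosing a polymorphism.}
Let $r$ be the largest arity of a relation. Let $\bar\mu_v$ be the average of the $\mu_v^t$, which has support $D_v$, and let $\cP=\{\bar\mu_v:v\in V\}$. Choose, in this order:
\begin{itemize}
\item $\tau$ from Lemma~\ref{lem:tilt}, for the index set $V\times[k]$ and $\eps=1/(2rk)$;
\item $\tau_1\le\tau$ and $\gamma$ from Fact~\ref{fact:anti}, for the error $\tau/(4k)$;
\item $d$ from Lemma~\ref{lem:reg}, for $k|V|$ polynomials and $\tau_1$;
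\item integers $0=K_0<K_1<\dots<K_{b+1}$, each large in terms of the previous one;
\item a sufficiently small $\delta>0$.
\end{itemize}
By assumption, some $f\in\M$ has only replaceable coordinates for $\cP$ and $\delta$. Represent it as in \eqref{eq:tp}, with coordinate set $X$.

For some $e\le b$, no element of $\mathcal G$ has its multiplicity among the $L_i$ in $(K_e,K_{e+1}]$. Now call an element \emph{frequent} if its multiplicity exceeds $K_{e+1}$, and let $\mathcal H$ be the subgroup generated by the frequent elements. At most $bK_e$ coordinates have a non-frequent $L_i$. For each $D$, fix these coordinates to an element of $D$, and then apply Lemma~\ref{lem:reg}.

We obtain a set $H$ containing these coordinates, with $|H|\le bK_e+d$, and maps $\rho_D\colon H\to D$. Write $Q_{D,j}$ for the restriction of $Q_j$ by $\rho_D$. Each $Q_{D_v,j}$ is $\tau_1$-regular under $\bar\mu_v$.

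\emph{Control coordinates.}
Let $\theta>0$ be small in terms of $K_e$. Let $Z$ consist of $H$ and of all $i$ such that $\wt_i(Q_{D_v,j})>\theta\|Q_{D_v,j}\|_2^2$ under $\bar\mu_v$ for some $v$ and $j$. Then $|Z|\le|H|+k^2|V|/\theta$. Outside $Z$, choose the following pairwise disjoint sets:
\begin{itemize}
\item for each frequent $g$, a \emph{reserve} of $|G||A|^r$ coordinates with $L_i=g$;
\item for each $i\in H$, sets $J_{i,1},\dots,J_{i,r}$ that imitate $i$ and all have the same sum $L_i'=\sum_{j\in J_{i,p}}L_j$.
\end{itemize}
The reserves exist because $K_{e+1}$ is large. The sets $J_{i,p}$ exist because $\delta$ is small: find $rb$ disjoint imitating sets one after another, and keep $r$ of them with equal sums. Let $W$ be the union of all the chosen sets. Its size is bounded in terms of $K_e$, independently of $\theta$. Put $L_i'=L_i$ for $i\notin H$. Then $L_i'\in\mathcal H$ for all $i$.

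Let $\mathcal E_v$ be the set of $x\in D_v^{X\setminus H}$ for which one of the following holds.
\begin{enumerate}
\item[(i)] Changing the values on $W$, within $D_v$, can change some $\sgn Q_{D_v,j}$.
\item[(ii)] For some input $y\in D_v^X$ that agrees with $x$ outside $H\cup W$, some $i\in H$, $p\in[r]$ and $a,a'\in D_v$, we have $f(y^{i\to a,\,J_{i,p}\to a'})\ne f(y^{i\to a',\,J_{i,p}\to a})$.
\end{enumerate}
The largest change in $Q=Q_{D_v,j}$ that can be caused by altering $W$ has $L^2$ norm $O_{|W|,\alpha}(\sqrt\theta)\|Q\|_2$. By Markov's inequality and Fact~\ref{fact:anti}, (i) has probability at most $\tau/2$ under $\bar\mu_v$ when $\theta$ is small. Event (ii) has probability at most $r|H||A|^2\alpha^{-|H\cup W|}\delta\le\tau/2$.

\emph{The assignment.}
Apply Lemma~\ref{lem:tilt} on the coordinates $X\setminus H$ to obtain $h$. The tilted expectation of $Q_{D_v,j}$ equals $P_{D_v,j}(\xi_v)$ for a polynomial $P_{D_v,j}$ of degree at most $k$ that depends on $v$ only through $D_v$. Let $s_v$ be the vector of the $k$ signs $\sgn P_{D_v,j}(\xi_v)$. Put
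\[
\Lambda=\sum_{i\in X}L_i'\in\mathcal H,\qquad c_D=\sum_{i\in H}(L_i-L_i')(\rho_D(i))\in G .
\]
Consider the following assignment, which has the form \eqref{eq:round}:
\begin{equation}\label{eq:assign}
v\longmapsto F\Big(s_v,\ c_{D_v}+\sum_{a\in D_v}\zeta_v(a)\Lambda(a)\Big).
\end{equation}

Fix a constraint $C=R(v_1,v_2,\dots)$. We build a matrix whose columns are indexed by $X$ and lie in $R_C$. For $i\notin H$, draw column $i$ independently from $\sum_th_i(t)\mu_C^t$. With probability at least $1/2$, every row $p$ lies outside $\mathcal E_{v_p}$ and gives the signs $s_{v_p}$. Fix such an outcome, and fill the columns in $H$ arbitrarily from $R_C$. Overwrite all columns in $J_{i,p}$ with one tuple of $R_C$ whose $p$-th entry is $\rho_{D_{v_p}}(i)$.

Next we overwrite the reserves so that
\begin{equation}\label{eq:affine}
\sum_{i:\ \text{column $i$ is }\mathbf a}L_i'=\zeta_C(\mathbf a)\,\Lambda\qquad\text{for every }\mathbf a\in R_C .
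\end{equation}
To do this, first put one tuple $\mathbf a_0$ on all the reserves. For each $\mathbf a\ne\mathbf a_0$, the discrepancy in \eqref{eq:affine} lies in $\mathcal H$. It can be corrected by changing fewer than $|G|$ columns of each reserve from $\mathbf a_0$ to $\mathbf a$. The equation for $\mathbf a_0$ then follows by summing.

Let $y$ be row $p$ of the final matrix, and write $v=v_p$. By \eqref{eq:affine}, $\sum_iL_i'(y_i)=\sum_a\zeta_v(a)\Lambda(a)$. For each $i\in H$ in turn, put $y_i$ on $J_{i,p}$ and put $\rho_{D_v}(i)$ on $i$. These exchanges preserve $\sum_iL_i'(y_i)$. They also preserve $f(y)$, because (ii) fails. The resulting input equals $\rho_{D_v}$ on $H$. Its signs are therefore $s_v$, because (i) fails, and its sums with respect to $L$ and $L'$ differ by $c_{D_v}$.

Thus $f(y)$ is the value \eqref{eq:assign} at $v_p$, for every $p$. Since $f$ is a polymorphism, these values form a tuple of $R^{\B}$.
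\end{proof}

\section{Conclusions}\label{sec:concl}

For minions of polynomial growth, low-degree influence implies $\NP$-hardness without any conjecture. For threshold-periodic minions, the same hardness condition marks the exact boundary of tractability, assuming $\mathsf P\ne\NP$.

We have not removed the growth assumption. In particular, our theorems do not cover the unate half of \cite[Theorem 1.1]{BM26}, since a unate minion can have doubly exponentially many members of arity $n$. The assumption is used only in Lemma~\ref{lem:count}.

\begin{question}
Does Theorem~\ref{thm:main} hold for all finite templates?
\end{question}

Our algorithm uses the form \eqref{eq:tp}, so it gives no converse to Theorem~\ref{thm:main} for general minions of polynomial growth. Polynomial congruences are a natural next case.

\begin{question}
Is every finite PCSP with $2^{n^{O(1)}}$ polymorphisms of arity $n$ tractable or $\NP$-hard?
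\end{question}

\appendix

\section{From Label Cover to the polynomial choice condition}\label{app:red}

We prove Theorem~\ref{thm:choice}. Fix $\M$, $\Sel$, $k$ and $C$ as in the condition, and put $L=C(1)$, so that $|\Sel(f)|\le L$. We first decode a linear functional from the selected coordinates of random linear minors. We then show that this functional is sparse, which lets us read off Label Cover labels.

\subsection{Linear minors and expansion}

For $S\subseteq\F^{m\times n}$, let $\dens(S)$ be its density, and let
\[
\Stab(S)=\Pr\big[M\in S\text{ and }M+uv^{\top}\in S\big]
\]
for independent uniform $M,u,v$. An \emph{$r$-zoom} is a nonempty set of matrices $M$ obtained by prescribing $RM$, for some $R\in\F^{r\times m}$ of rank $r$, and prescribing $Mx$ for all $x$ in a subspace of dimension at most $r$.

\begin{theorem}[\cite{KMS23,BKS19,EKL23}]\label{thm:kms}
For every $\eta>0$ there are $r\ge1$ and $\rho>0$ such that the following holds for all sufficiently large $m$ and all $n$ sufficiently large in terms of $m$. Every nonempty $S\subseteq\F^{m\times n}$ with $\Stab(S)\ge\eta\dens(S)$ has density at least $\rho$ in some $r$-zoom.
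\end{theorem}

The cited statements allow $R$ to have rank less than $r$. Prescribing further rows and averaging gives the form above.

\begin{lemma}\label{lem:pencil}
For every $j$ there is $C_j$ with the following property. Let $f\in\M$ have coordinate set $X$, and let $\iota\colon X\to\F^n$ and $\psi\colon X\to\mathcal Y$ be any maps, with $\mathcal Y$ finite. Let $m\ge j$, $M\in\F^{m\times n}$, $U\in\F^{m\times j}$ and $V\in\F^{s\times n}$. Then
\[
\Big|\bigcup_{K\in\F^{j\times s}}\Sel\big(f^{((M+UKV)\iota,\ \psi)}\big)\Big|\le C_j2^{ks}.
\]
\end{lemma}

\begin{proof}
Write $\F^m=E'\oplus E$, where $E$ has dimension $j$ and contains the image of $U$. View the minor of $f$ given by $(M\iota,V\iota,\psi)$ as having coordinate set $Y\times T$, with $Y=E'\times\mathcal Y$ and $T=E\times\F^s$. Apply \eqref{eq:choice} with $T'=E$ to the maps $(e,z)\mapsto e+UKz$. This gives $C_j=C(2^j)2^{jk}$.
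\end{proof}

\begin{lemma}\label{lem:collide}
Let $(S_b)_b$ be a finite family of subsets of $\F^{m\times n}$. Suppose that with probability at least $\eps$ over uniform $M,U,V$ of the shapes above, there are distinct $K,K'\in\F^{j\times s}$ such that $M+UKV$ and $M+UK'V$ lie in a common $S_b$. Then $\sum_b\Stab(S_b)\ge\eps2^{-2js}$.
\end{lemma}

\begin{proof}
Some fixed pair $K\ne K'$ works with probability at least $\eps2^{-2js}$. The matrix $M+UKV$ is uniform and independent of $(U,V)$. The difference $U(K'-K)V$ is distributed as a sum of $e=\operatorname{rank}(K'-K)\ge1$ independent matrices $uv^\top$.

Let $\mathsf T$ be the operator that averages over adding $uv^\top$. Its eigenvalue on the character indexed by a matrix $\Lambda$ is $2^{-\operatorname{rank}\Lambda}\in[0,1]$. Hence $\langle\one_{S_b},\mathsf T^e\one_{S_b}\rangle\le\Stab(S_b)$ for every $b$.
\end{proof}

\paragraph{Constants.}
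We choose the following in order.
\begin{enumerate}
\item Let $j_0=k+1$, choose $s_0$ with $2^{s_0}>C_{j_0}$, and put $\eta=2^{-2j_0s_0}/(3L)$. Take $r,\rho$ from Theorem~\ref{thm:kms} for $\eta$.

\item Let $j=8kr$, and let $\ell\ge j_0$ be a multiple of $2k$ that is large enough for Theorem~\ref{thm:kms}. Put
\[
s=\ell/(2k),\qquad \beta=\eta2^{-r(\ell+r)},\qquad \kappa=\rho2^{-r\ell-2}.
\]
Since $ks=\ell/2$ and $js=4r\ell$, a large $\ell$ also ensures
\begin{equation}\label{eq:const}
C_j2^{ks-\ell}\le\rho/4\qquad\text{and}\qquad\beta2^{js}/8>\kappa^{-2}.
\end{equation}

\item Take $r_1,\rho_1$ from Theorem~\ref{thm:kms} for $\eta_1=\beta2^{-2js-3-r}$. Choose $t\ge j$, large enough for that theorem, such that $t'=t-r_1\ge2$ satisfies
\begin{equation}\label{eq:t}
2^{t'+2-2^{t'}}<\rho_12^{-r_1t}.
\end{equation}
Finally, choose an integer $\Delta$ with $(1-2^{1-t'})^\Delta\le2^{1-2^{t'}}$.
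\end{enumerate}
These constants depend only on $k$ and $C$. In particular, they do not depend on the alphabet $\Sigma$ or on the large integers $N'$ and $N$ introduced next.

\subsection{Decoding a linear functional}

Put $\Gamma=\Sigma^{N'}$ and $X=\Gamma^N$, and fix $f\in\M$ with coordinate set $X$.

An \emph{upper map} to $\F^m$ is a tuple $M=(M_c)_{c\in[N]}$ of functions $M_c\colon\Gamma\to\F^m$. We view it as a matrix with columns indexed by $[N]\times\Gamma$, and also as the map $X\to\F^m$ given by $a\mapsto\sum_cM_c(a_c)$. In the same way, a \emph{lower map} to $\F^t$ is a tuple of $N'$ functions $\Sigma\to\F^t$. We view it as a matrix with columns indexed by $[N']\times\Sigma$, and as a map $\Gamma\to\F^t$. In both cases the map is the matrix applied to a fixed embedding, so Lemma~\ref{lem:pencil} applies.

A \emph{context} $\psi=(P,\phi_1,\dots,\phi_N)$ consists of an upper map $P$ to $\F^r$ and lower maps $\phi_c=(\phi_{c,c'})_{c'\in[N']}$ to $\F^t$. It defines the map $a\mapsto(P(a),\phi_1(a_1),\dots,\phi_N(a_N))$ into $\mathcal Y=\F^r\times(\F^t)^N$. For $w=(w_0,w_1,\dots,w_N)\in\mathcal Y$ and an upper map $M$ to $\F^\ell$, put
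\[
h_{\psi,w}(M)=\one\big[(0,w)\in\Sel(f^{(M,\psi)})\big].
\]

The Fourier characters $\chi_\Lambda(M)$ are indexed by matrices $\Lambda$ of the same shape as $M$. A row of $\Lambda$ is a vector $x=(x_c)_{c\in[N]}$ with $x_c\in\F^\Gamma$. Define
\[
\Dec_\kappa(\psi)=\bigcup_{w}\ \operatorname{span}\big\{\text{rows of the matrices }\Lambda\text{ with }|\hat h_{\psi,w}(\Lambda)|\ge\kappa\big\}.
\]
Since $\sum_wh_{\psi,w}\le L$, Parseval's identity shows that at most $L/\kappa^2$ pairs $(w,\Lambda)$ occur here. So $|\Dec_\kappa(\psi)|\le2^{\ell L/\kappa^2}$.

Call $x$ \emph{odd} if $x_1$ has odd weight. For a map $\phi$ on $\Gamma$, the \emph{push-forward} $\phi_*x_c$ is obtained by summing $x_c$ modulo $2$ over each fibre of $\phi$. A \emph{point mass} is a vector of weight one.

\begin{lemma}\label{lem:fold}
If $x\in\Dec_\kappa(\psi)$ is odd, then $(\phi_c)_*x_c$ is a point mass for every $c$. In particular, every $x_c$ has odd weight.
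\end{lemma}

\begin{proof}
Fix $w$. Adding the same constant to two blocks of $M$ does not change the map $M$. Adding $g\circ\phi_c$ to $M_c$, where $g\colon\F^t\to\F^\ell$ has $g(w_c)=0$, composes $(M,\psi)$ with a bijection that fixes $(0,w)$. So $h_{\psi,w}$ is invariant under both operations.

If $\hat h_{\psi,w}(\Lambda)\ne0$, each row $x$ of $\Lambda$ therefore satisfies two conditions: all the $x_c$ have the same parity, and $(\phi_c)_*x_c$ vanishes outside $w_c$. Both conditions are linear, so they hold on the span.
\end{proof}

For $y\in\F^\ell$, let $M^{+y}$ be obtained by adding $y$ to all values of $M_1$. This translates $\Sel(f^{(M,\psi)})$ by $y$ in its first component.

For a subspace $W$ of row vectors, a \emph{$W$-coset} is a coset of $\{M:Mx=0\text{ for all }x\in W\}$. The mean of a function $h$ on the $W$-coset containing $M$ is
\begin{equation}\label{eq:coset}
\sum_{\Lambda\text{ with all rows in }W}\hat h(\Lambda)\chi_\Lambda(M).
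\end{equation}
This sum has at most $2^{r\ell}$ terms when $\dim W\le r$.

Call $\psi$ \emph{good} if there are a subspace $W_\psi\subseteq\Dec_\kappa(\psi)$ of dimension at most $r$ and a $W_\psi$-coset $Z_\psi$ on which some $h_{\psi,w}$ has mean at least $\rho/2$. Fix such a choice for every good $\psi$.

\begin{lemma}\label{lem:good}
For all $\phi_1,\dots,\phi_N$, we have $\Pr_P[\psi\text{ is good}]\ge\beta$.
\end{lemma}

\begin{proof}
Write $\phi=(\phi_1,\dots,\phi_N)$. For $b\in\F^{\ell+r}\times(\F^t)^N$, let $S_b$ be the set of upper maps $\widetilde M$ to $\F^{\ell+r}$ with $b\in\Sel(f^{(\widetilde M,\phi)})$. Every $\widetilde M$ lies in at least one and at most $L$ of these sets. Since $2^{j_0s_0}>C_{j_0}2^{ks_0}$, Lemma~\ref{lem:pencil} shows that the hypothesis of Lemma~\ref{lem:collide} holds for $j_0,s_0$ with $\eps=1$. Thus $\sum_b\Stab(S_b)\ge3\eta L$.

Let $S_b'$ consist of the points of $S_b$ that lie in no $r$-zoom in which $S_b$ has density at least $\rho$. By Theorem~\ref{thm:kms}, $\Stab(S_b')\le\eta\dens(S_b')$. Also $\Stab(S_b)\le\Stab(S_b')+2\dens(S_b\setminus S_b')$. Summing over $b$ gives $\sum_b\dens(S_b\setminus S_b')\ge\eta L$. So at least an $\eta$-fraction of all $\widetilde M$ lie in an $r$-zoom in which some $S_b$ has density at least $\rho$.

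There are at most $2^{r(\ell+r)}$ choices for the matrix $R$ of a zoom, so one choice accounts for a $\beta$-fraction of all $\widetilde M$. Invertible row operations permute the sets $S_b$. We may therefore assume that $R$ picks the last $r$ rows, and write $\widetilde M=(M,P)$. For a $\beta$-fraction of all $P$, we obtain a subspace $W$ of dimension at most $r$ and a $W$-coset on which some point $(y,w)$ is selected with probability at least $\rho$. Translating the coset, we may take $y=0$.

Let $W_\psi\subseteq W$ be spanned by the rows of those $\Lambda$ in \eqref{eq:coset} with $|\hat h_{\psi,w}(\Lambda)|\ge\kappa$. Passing to the $W_\psi$-coset that contains our $W$-coset drops only terms smaller than $\kappa$. The mean therefore remains at least $\rho-2^{r\ell}\kappa\ge\rho/2$.
\end{proof}

\subsection{The decoded functional is sparse}

The \emph{marginals} of a vector in $\F^\Gamma$ are its push-forwards along the $N'$ projections $\Gamma\to\Sigma$. We say that $x$ is \emph{sparse at $c$} if every marginal of $x_c$ has weight less than $\Delta$.

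\begin{lemma}\label{lem:point}
If $x$ is not sparse at $c$ and $\phi$ is a uniformly random lower map to $\F^{t'}$, then $\phi_*x_c$ is a point mass with probability at most $2^{t'+2-2^{t'}}$.
\end{lemma}

\begin{proof}
Choose a marginal of weight at least $\Delta$, and condition on all blocks of $\phi$ except the corresponding one. Then $\phi_*x_c$ is a sum of independent uniform translates of fixed functions $\nu_a\colon\F^{t'}\to\F$, one for each $a\in\Sigma$. At least $\Delta$ of the $\nu_a$ have odd weight.

For such a $\nu_a$, the convolution $\nu_a*\nu_a$ over $\F$ is the point mass at $0$. So if $g\colon\F^{t'}\to\F$ is nonconstant, then $g*\nu_a$ is nonconstant. The inner product of $g$ with a random translate of $\nu_a$ thus has bias at most $1-2^{1-t'}$. By independence,
\[
\big|\E(-1)^{\langle g,\phi_*x_c\rangle}\big|\le(1-2^{1-t'})^\Delta\le2^{1-2^{t'}}.
\]
There are $2^{2^{t'}}$ functions $g$, of which two are constant. By Fourier inversion, each value of $\phi_*x_c$ has probability at most $2^{2-2^{t'}}$. There are $2^{t'}$ point masses.
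\end{proof}

\begin{lemma}\label{lem:sparse}
Fix $c$ and all parts of $\psi$ other than $\phi_c$. Let $\mathcal B$ be the set of $\phi_c$ for which $\psi$ is good but $W_\psi$ contains no odd vector that is sparse at $c$. Then $\dens(\mathcal B)\le\beta/4$.
\end{lemma}

\begin{proof}
Suppose not. For odd $x$, let $\mathcal B_x=\{\phi_c\in\mathcal B:x\in W_\psi\}$. Choose $\phi_c$, $U\in\F^{t\times j}$ and a matrix $V$ with $s$ rows uniformly at random. For $K\in\F^{j\times s}$, let $\psi_K$ be the context whose $c$-th lower map is $\phi_c+UKV$. With probability at least $\beta/8$, this map lies in $\mathcal B$ for at least $\beta2^{js}/8$ values of $K$. By \eqref{eq:const}, that is more than $\kappa^{-2}$ values. Fix such an outcome. We claim that two of these maps lie in a common $\mathcal B_x$.

Let $h=\max_{K,w}h_{\psi_K,w}$ and $\bar h(M)=\E_yh(M^{+y})$. We have $h(M^{+y})=1$ exactly when $y$ is the first component of a point of $\Sel(f^{(M,\psi_K)})$ for some $K$. Apply Lemma~\ref{lem:pencil} to the lower maps, with $M$ and the rest of the context held fixed. Together with \eqref{eq:const}, it gives
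\[
\bar h(M)\le C_j2^{ks-\ell}\le\rho/4\qquad\text{for every }M.
\]
Whenever $\psi_K$ is good, $h-\bar h$ therefore has mean at least $\rho/4$ on $Z_{\psi_K}$.

The Fourier expansion of $h-\bar h$ consists of those terms of $h$ for which $\Lambda$ has an odd row. By \eqref{eq:coset}, there is a matrix $\Lambda_K$ with an odd row, with all its rows in $W_{\psi_K}$, and with $|\hat h(\Lambda_K)|\ge\rho2^{-r\ell}/4=\kappa$. By Parseval's identity there are at most $\kappa^{-2}$ such matrices. So two of our values of $K$ have the same $\Lambda_K$, which proves the claim.

Lemma~\ref{lem:collide} now gives $\sum_x\Stab(\mathcal B_x)\ge\beta2^{-2js-3}$, while $\sum_x\dens(\mathcal B_x)\le2^r$. Hence some nonempty $\mathcal B_x$ has $\Stab(\mathcal B_x)\ge\eta_1\dens(\mathcal B_x)$. By Theorem~\ref{thm:kms}, it has density at least $\rho_1$ in an $r_1$-zoom. Dropping the column constraints of the zoom, it has density at least $\rho_12^{-r_1t}$ in a set on which only $R\phi_c$ is prescribed.

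Complete $R$ to an invertible matrix by a matrix $R'$ with $t'$ rows. On that set, $R'\phi_c$ is a uniform lower map to $\F^{t'}$. For $\phi_c\in\mathcal B_x$, Lemma~\ref{lem:fold} shows that $(R'\phi_c)_*x_c$ is a point mass. By Lemma~\ref{lem:point} and \eqref{eq:t}, $x$ is sparse at $c$. This contradicts $\mathcal B_x\ne\emptyset$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:choice}}

Take Label Cover instances from Theorem~\ref{thm:lc} with
\[
\eps=\frac{\beta}{2\Delta^2\,2^{4\ell L/\kappa^2}} .
\]
This fixes $\Sigma$ and $\Sigma'$. We then choose $N'$ large, and $N$ large in terms of $N'$.

Consider the $N\times N'$ arrays $\mathbf u$ of vertices in which at most one entry is a right vertex. For each such array, introduce a symbol $f_{\mathbf u}$ whose coordinates are the labelings of its entries. Suppose that $\mathbf u$ consists of left vertices, and that $\mathbf u'$ is obtained by replacing one entry $u$ by $v$ along an edge $e=(u,v)$. We then impose $f_{\mathbf u'}=f_{\mathbf u}^{\pi}$, where $\pi$ applies $\pi_e$ in that entry. The system has polynomial size and bounded arity.

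\paragraph{Completeness.}
A labeling that satisfies every edge gives a solution by projections.

\paragraph{Soundness.}
Suppose that the system is satisfied in $\M$. We use the following bound. Let $Y$ be a function with $|Y|\le1$ of independent variables $Z_i$, each uniform on at most $\Omega$ values. Since $\sum_i\Var\E[Y\mid Z_i]\le1$,
\begin{equation}\label{eq:cover}
\sum_i\max_z\big(\E[Y\mid Z_i=z]-\E Y\big)^2\le\Omega .
\end{equation}
Put $\Omega=2^{(\ell+r)|\Gamma|}$ and $\Omega'=2^{t|\Sigma|}$.

Choose the entries of $\mathbf u$ independently as left endpoints of uniform edges. Choose $\psi$, $c\in[N]$ and $c'\in[N']$ uniformly, and apply the preceding definitions to $f=f_{\mathbf u}$. Call the outcome \emph{decodable} if $\Dec_\kappa(\psi)$ contains an odd vector that is sparse at $c$. Call it \emph{stable} if, for every $(w,\Lambda)$ with $|\hat h_{\psi,w}(\Lambda)|\ge\kappa$, conditioning $M_c$ on any value changes $\E[h_{\psi,w}\chi_\Lambda]$ by at most $\kappa/2$.

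We make four estimates.
\begin{enumerate}
\item Goodness does not depend on $c$. By Lemma~\ref{lem:good}, and by \eqref{eq:cover} for the blocks of $P$,
\[
\Pr[\psi\text{ is good}\mid P_c=0]\ge\beta-\sqrt{\Omega/N}.
\]
\item Lemma~\ref{lem:sparse} holds for every $P$, so $\Pr[\text{decodable}\mid P_c=0]\ge3\beta/4-\sqrt{\Omega/N}$.
\item Decodability does not depend on $c'$. By \eqref{eq:cover} for the blocks of $\phi_c$, conditioning also on $\phi_{c,c'}=0$ changes this probability by at most $\sqrt{\Omega'/N'}$.
\item By \eqref{eq:cover}, for given $\mathbf u$ and $\psi$ at most $4L\Omega/\kappa^4$ values of $c$ are unstable. The event that $P_c=0$ and $\phi_{c,c'}=0$ has probability at least $1/(\Omega\Omega')$. So the conditional probability of instability is at most $4L\Omega^2\Omega'/(\kappa^4N)$.
\end{enumerate}
For large $N'$ and $N$, the conditional probability of a decodable and stable outcome is therefore at least $\beta/2$. By averaging, we can fix $c$, $c'$, a context $\psi$ with $P_c=0$ and $\phi_{c,c'}=0$, and all entries of $\mathbf u$ except the one in position $(c,c')$, so that the following holds. For at least a $\beta/2$-fraction of the edges $(u,v)$, putting $u$ in that position gives a decodable and stable outcome.

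For each such $u$, fix an odd vector $x^u\in\Dec_\kappa(\psi)$ that is sparse at $c$. Let the list of $u$ be the support of the $c'$-th marginal of $x^u_c$. By Lemma~\ref{lem:fold}, the list has odd size, and its size is less than $\Delta$.

The map $\psi$ does not depend on the label in position $(c,c')$. It is therefore also defined on the coordinates of $f_{\mathbf u'}$, where $\mathbf u'$ has a right vertex $v$ in that position. Define $h^v_w$ and $\Dec^v_{\kappa/2}$ for $f_{\mathbf u'}$ and $\psi$ as before, with the label set $\Gamma$ of block $c$ modified accordingly. These objects depend on $v$ but not on any edge at $v$. Let the list of $v$ be the union of the supports of the $c'$-th marginals of $x_c$, over all $x\in\Dec^v_{\kappa/2}$ for which this marginal has weight less than $\Delta$. This list has size at most $\Delta2^{4\ell L/\kappa^2}$.

Consider one of the above edges $e=(u,v)$, and let $\pi$ apply $\pi_e$ in position $(c,c')$. Given an upper map $M'$ for $\mathbf u'$, let $M$ have the same blocks, except that $M_c=M_c'\circ\pi$. The identity $f_{\mathbf u'}=f_{\mathbf u}^\pi$ gives $h^v_w(M')=h_{\psi,w}(M)$. Also $\chi_\Lambda(M)=\chi_{\pi_*\Lambda}(M')$, where $\pi_*$ pushes forward block $c$ of every row. Stability now yields
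\[
|\hat h_{\psi,w}(\Lambda)|\ge\kappa\quad\Longrightarrow\quad|\hat h^v_w(\pi_*\Lambda)|\ge\kappa/2 .
\]
By linearity, $\pi_*x^u\in\Dec^v_{\kappa/2}$. Its marginal in position $(c,c')$ is the push-forward along $\pi_e$ of the corresponding marginal of $x^u$. So it has odd weight less than $\Delta$, and its support lies in the image of the list of $u$. Hence $\pi_e$ sends some element of the list of $u$ into the list of $v$.

Choosing labels at random from the lists satisfies at least an $\eps$-fraction of the edges in expectation. This proves soundness, so $\M$ is hard. \qed

\section{Regular polynomials: omitted proofs}\label{app:poly}

\subsection{Proof of Lemma~\ref{lem:reg}}

First consider one polynomial $Q$. We may assume $\|Q\|_2=1$, since the zero polynomial is regular. Let $H=\{i:\wt_i(Q)>\theta\}$, so that $|H|\le k/\theta$, and let $Q_\rho$ be a random restriction of the coordinates in $H$. Let $C=C(k,\alpha)$ be such that $\|g\|_4^4\le C\|g\|_2^4$ for all $g$ of degree $k$.

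The variable $\|Q_\rho\|_2^2$ has mean $1$ and second moment at most $C$. By the Paley--Zygmund inequality, it is at least $1/2$ with probability at least $1/(4C)$. Also,
\[
\E\sum_{i\notin H}\wt_i(Q_\rho)^2\le\sum_{i\notin H}\|D_iQ\|_4^4\le Ck\theta .
\]
For small $\theta$, Markov's inequality shows that some restriction has squared norm at least $1/2$ and all weights at most $\tau/2$. This restriction is $\tau$-regular.

Next, regularity is stable under further restrictions. Let $Q$ be $\tau'$-regular with $\tau'\le\alpha/16$, and fix coordinate $i$ to a value in the support of $\mu$. This changes $Q$ by at most $2\alpha^{-1/2}\|D_iQ\|_2\le\|Q\|_2/2$ in norm, and multiplies each weight by at most $1/\alpha$. So the result is $(4\tau'/\alpha)$-regular.

Now use induction on $s$. Let $d'$ be the bound for one polynomial and the parameter $\tau$. First make $Q_1,\dots,Q_{s-1}$ regular with a parameter so small that they remain $\tau$-regular after any $d'$ further coordinates are fixed. Then fix at most $d'$ further coordinates to make the restriction of $Q_s$ regular, and extend the other maps $\rho_D$ arbitrarily. \qed

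\subsection{Proof of the Tilting Lemma}

We begin with a discrete relative of the Gaussian Bernstein--Markov inequalities of \cite{EI20}. Write $\nabla_iQ(x)=\max_{a,a'}|Q(x^{i\to a})-Q(x^{i\to a'})|$.

\begin{lemma}\label{lem:var}
For every $k$ there is $C$ such that, for every polynomial $Q$ of degree $k$ on a finite product probability space and every even $q\ge2$,
\[
\Var Q\le\frac{C}{q}\|Q\|_q^2+q\,\E\max_i(\nabla_iQ)^2 .
\]
\end{lemma}

\begin{proof}
Let $x,x',x''$ be independent inputs. Given $x$ and $x'$, let $p(\theta)$ be the expected value of $Q$ when each $x_i$ is replaced by $x_i'$ with probability $\theta$. This is a polynomial of degree at most $k$ in $\theta$, and $\|p(\theta)\|_q\le\|Q\|_q$ for $\theta\in[0,1]$. Its derivative $p'(0)=\sum_i(Q(x^{i\to x_i'})-Q(x))$ is a fixed linear combination of $p(0),p(1/k),\dots,p(1)$. Hence the differences $d_i=Q(x^{i\to x_i'})-Q(x^{i\to x_i''})$ satisfy $\|\sum_id_i\|_q\le O_k(1)\|Q\|_q$.

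Given $x$, the $d_i$ are independent and symmetric, so we may multiply them by independent uniform signs $\epsilon_i$. Write $q=2u$. Keeping only the terms in which each index appears twice or not at all,
\[
\E_\epsilon\Big(\sum_i\epsilon_id_i\Big)^{q}\ \ge\ u!\sum_{i_1,\dots,i_u\text{ distinct}}d_{i_1}^2\cdots d_{i_u}^2\ \ge\ u!\,\Big(\sum_id_i^2-u\max_id_i^2\Big)_+^u .
\]
Take $u$-th roots and use Jensen's inequality. Since $\E\sum_id_i^2=2\sum_i\wt_i(Q)\ge2\Var Q$, we get
\[
\Big\|\sum_id_i\Big\|_q^2\ge\frac ue\Big(2\Var Q-u\,\E\max_i(\nabla_iQ)^2\Big),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
The statement about signs is trivial for a zero polynomial, which we may replace by the constant $1$. So assume $\|Q_j\|_2=1$ for all $j$. Let $q$ be a large even integer. Below, constants denoted by $C$ depend only on the data fixed in the lemma, and constants denoted by $C_q$ may also depend on $q$.

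Let $P_j(h)$ be the expectation of $Q_j$ under the tilt $h$. It extends to a polynomial of degree at most $k$ on the affine space $\{h\in(\R^m)^n:\sum_th_i(t)=1\text{ for all }i\}$. Put $\Phi=\prod_jP_j$, and let $\lambda$ be the uniform distribution on $[m]$.

Call a finitely supported random $h\in\Delta_m^n$ \emph{admissible} if the $h_i$ are independent and have mean $\lambda$. Let $\Theta$ be the supremum of $\|\Phi(h)\|_q$ over admissible $h$, and fix an admissible $h$ with $\|\Phi(h)\|_q\ge\Theta/2$. Given $h$, let $x^j$ be drawn from the $j$-th tilted distribution. Unconditionally, $x^j$ has distribution $\bar\mu_j^n$.

\emph{A product inequality.}
Since the $\mu_j^t$ span $\R^{D_j}$, for each $a\in D_j$ we can choose $\omega_j(a)\in\R^m$ such that $\sum_t\omega_j(a)_t\,\mu_j^t$ is the distribution concentrated on $a$. The entries of $\omega_j(a)$ then sum to $1$. Adding a common vector from the kernel of $\omega\mapsto\sum_t\omega_t\mu_j^t$, we can also ensure $\sum_a\bar\mu_j(a)\omega_j(a)=\lambda$. Applying $\omega_j$ coordinatewise, we have $P_j(\omega_j(x))=Q_j(x)$.

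Let $g^1,\dots,g^s$ be finitely supported random points of the affine space such that the tuples $(g_i^1,\dots,g_i^s)$ are independent over $i$. Suppose that each $g_i^j$ has mean $\lambda$ and takes its values in $\Delta_m\cup\omega_j(D_j)$. We claim that
\begin{equation}\label{eq:prod}
\Big\|\prod_jP_j(g^j)\Big\|_q\le C\,\Theta .
\end{equation}
Define $g(\theta)_i=\lambda+\sum_l\theta_l(g_i^l-\lambda)$. There is a constant $\theta_0>0$ such that $g(\theta)$ is admissible for every $\theta\in[0,\theta_0]^s$. Each $p_j(\theta)=P_j(g(\theta))$ is a polynomial of degree at most $k$ in $s$ variables, and its value at the $j$-th unit vector $e_j$ is $P_j(g^j)$. A product of nonzero polynomials is nonzero, so compactness of the unit spheres gives
\[
\prod_j|p_j(e_j)|\le C\,\E_{\theta\in[0,\theta_0]^s}\Big|\prod_jp_j(\theta)\Big| .
\]
Taking $L^q$ norms proves \eqref{eq:prod}.

\emph{Reweighting.}
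First apply \eqref{eq:prod} with $g^j=\omega_j(y^j)$ for independent $y^j\sim\bar\mu_j^n$. The left side is $\prod_j\|Q_j\|_q\ge1$, so $\Theta\ge1/C$. Let $\nu$ be the law of $h$ reweighted by $\Phi(h)^q/\E\Phi(h)^q$. Every $P_j(h)$ is nonzero on the support of $\nu$.

Next apply \eqref{eq:prod} with $g^j=\omega_j(x^j)$ for one index $j$ and $g^l=h$ for all $l\ne j$. This gives $\E_\nu\big[\E[Q_j(x^j)^q\mid h]/P_j(h)^q\big]\le(2C)^q$. By Jensen's inequality,
\begin{equation}\label{eq:nu1}
\E_\nu\frac{\E[Q_j(x^j)^q\mid h]^{2/q}}{P_j(h)^2}\le4C^2 .
\end{equation}

By Jensen's inequality and Fact~\ref{fact:hyp}, every moment of $P_l(h)$ is bounded independently of $n$. Also $\E\Phi(h)^q\ge(2C)^{-q}$. So H\"older's inequality gives, for every function $Y(h)\ge0$,
\begin{equation}\label{eq:nu2}
\E_\nu Y+\E_\nu\frac{Y}{P_j(h)^2}\le C_q\|Y\|_2 ,
\end{equation}
where the norm is taken under the original law of $h$.

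Let $Y_j=\E[\max_i(\nabla_iQ_j(x^j))^2\mid h]$ and $Y_j'=\Pr[x^j\in\mathcal E_j\mid h]$. Then $\|Y_j'\|_2^2\le\tau$. By Fact~\ref{fact:hyp} and regularity,
\[
\|Y_j\|_2^2\le\sum_i\E(\nabla_iQ_j)^4\le C\sum_i\wt_i(Q_j)^2\le Ck\tau .
\]

By Chebyshev's inequality, the probability that the conclusion fails for $j$, given $h$, is at most $Y_j'+\Var(Q_j(x^j)\mid h)/P_j(h)^2$. Apply Lemma~\ref{lem:var} to the tilted product space, and then use \eqref{eq:nu1} and \eqref{eq:nu2}. The $\nu$-expectation of the sum of these failure probabilities is at most $C/q+C_q\sqrt\tau$. Choose $q$ and then $\tau$ to make this at most $\eps$. Some value of $h$ then satisfies the lemma.
\end{proof}

\end{document}
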